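\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\heis}{\mathbf{H}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\hmeas}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\E}{\mathbf{E}}

\begin{document}

\title[Limsup sets in sub-Riemannian spaces]{Hausdorff measure of limsup sets
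of convex bodies in sub-Riemannian groups and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Lie group with a left-invariant sub-Riemannian metric of Hausdorff
dimension $Q$, every convex body has $Q$ directed singular values, given by
explicit determinants. They determine the almost sure Hausdorff dimension of
limsup sets of randomly translated convex bodies, and yield a zero--full law
for every Hausdorff measure. A corresponding law holds along the analytic
submanifolds of an arbitrary real analytic sub-Riemannian manifold.
\end{abstract}

\maketitle

\section{Introduction}

The limsup set of a sequence $(A_n)$ is the set of points lying in $A_n$ for
infinitely many $n$. When the $A_n$ are random translates of given sets, one
would like to read off the size of the limsup set from the shapes of these
sets. For arcs on the circle this was done by Fan and Wu \cite{FanWu} and by
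Durand \cite{Durand}. For Euclidean rectangles the answer involves the singular
value function \cite{JJKLS,Persson}, and the same is true in products of
regular spaces \cite{EJJS}. For general sets of positive density in Riemann
manifolds, the dimension is governed by Hausdorff contents \cite{FJJS}.

Ekstr\"om, E.~J\"arvenp\"a\"a and M.~J\"arvenp\"a\"a \cite{EJJ} found the
dimension for a two-parameter family of rectangles in the first Heisenberg
group, namely the upright circular cylinders. Myllyoja \cite{Myllyoja} extended
this to the higher Heisenberg groups and treated two further families, attached
to isotropic subspaces. Each family has its own \emph{directed singular value
function}, found by a separate calculation. Eriksson-Bique
\cite[Section 2.2]{EB} then showed that, for shrinking open sets in a
unimodular group with doubling Haar measure, the Hausdorff measure of the
limsup set is decided by the series of Hausdorff contents. This leaves the
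problem of evaluating the contents. We are not aware of a formula even for a
box with three arbitrary side lengths in the first Heisenberg group.

Here this problem is solved for all convex bodies, all gauge functions and all
left-invariant sub-Riemannian metrics on Lie groups. The group need not be
nilpotent, unimodular or doubling. The method also applies to intersections
with submanifolds, and to sub-Riemannian manifolds with singular points.

Let $G$ be a connected Lie group of dimension $N$ with Lie algebra $\lie$. Its
metric is assumed to be left-invariant and locally bi-Lipschitz equivalent to a
left-invariant sub-Riemannian metric, as is the metric used in \cite{EJJ}.
Let $\lie_1$ be the horizontal subspace and put
$\lie_{j+1} = \lie_j + [\lie_1,\lie_j]$. Fix a basis $X_1,\dots,X_N$ of $\lie$
containing a basis of each $\lie_j$. The \emph{weight} $w_i$ is the least $j$
with $X_i \in \lie_j$, and $Q = \sum_i w_i$ is the Hausdorff dimension of $G$.
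Let $\theta_1,\dots,\theta_N$ be the dual left-invariant forms. For
$J \subset \{1,\dots,N\}$ write
	\[
	\theta_J = \bigwedge_{i \in J} \theta_i
	\qquad\text{and}\qquad
	w(J) = \sum_{i \in J} w_i.
	\]

A \emph{convex body} is a bounded convex set $K \subset \lie$ with non-empty
interior. The differential of $\exp$ at $x$, translated back to $\lie$, is
$\Theta(x) = \sum_{j \geq 0} (-\ad x)^j / (j+1)!$. Define $a_\emptyset(K) = 1$
and
	\[
	a_J(K) = \sup\left\{
	\left|\theta_J\big(\Theta(x)v_1,\dots,\Theta(x)v_{\#J}\big)\right|; \,
	x \in K, \ v_i \in K - K \right\}.
	\]
A \emph{gauge} is a non-decreasing right continuous function
$f\colon[0,\infty) \to [0,\infty)$ that is positive on $(0,\infty)$. The
associated Hausdorff measure and content are denoted by $\hmeas^f$ and
$\hmeas^f_\infty$. Put
	\begin{equation}\label{defphi}
	\cN(r) = \max_J \, a_J \, r^{-w(J)}
	\qquad\text{and}\qquad
	\Phi^f = \inf_{r > 0} f(r) \, \cN(r).
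	\end{equation}
We write $\cN_K$ and $\Phi^f(K)$ when $a_J = a_J(K)$, and $\Phi^t$ when
$f(r) = r^t$. As a function of $\log(1/r)$, the logarithm of $\cN_K(r)$ is
convex and piecewise linear, with integer slopes increasing from $0$ to $Q$.
Hence there are unique numbers $\alpha_1 \geq \dots \geq \alpha_Q > 0$, the
\emph{directed singular values} of $K$, such that
	\[
	\cN_K(r) = \prod_{i=1}^Q \max\left(1, \frac{\alpha_i}{r}\right).
	\]
In terms of these,
	\[
	\Phi^t(K) = \alpha_1 \cdots \alpha_j \, \alpha_{j+1}^{t-j}
	\qquad\text{for } 0 \leq j \leq t \leq j+1 \leq Q.
	\]

Curved shapes are allowed as well. Let $\I = [-1,1]$. An \emph{analytic family}
of maps $F_c$ on $\I^k$ is a map $(c,z) \mapsto F_c(z)$ that is real analytic
near $\Lambda \times \I^k$, where $\Lambda$ is a compact cube of parameters.
For instance, the maps $\exp \circ\, p$, where $p$ is a polynomial with bounded
degree and coefficients, form such a family. For the \emph{box} $P(\I^k)$ given
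by an analytic map $P\colon \I^k \to G$, we use \eqref{defphi} with
$a_J(P) = \max_{\I^k} |P^*\theta_J|$.

Let $W \subset G$ be non-empty, open and relatively compact, and let
$\omega_1,\omega_2,\dots$ be independent points distributed according to the
normalised left Haar measure on $W$.

\begin{theorem}\label{mainthm}
Let $(K_n)$ be a bounded sequence of convex bodies in $\lie$, let
$E(\omega) = \limsup_n (\omega_n \exp K_n)$ and let $f$ be a gauge.
\begin{enumerate}[label=\roman*)]
\item
If $\sum_n \Phi^f(K_n) < \infty$, then $\hmeas^f(E(\omega)) = 0$ for every
$\omega$.
\item
If $\sum_n \Phi^f(K_n) = \infty$, then there is $g \in G$ such that almost
surely $\hmeas^f(U \cap E(\omega)) = \hmeas^f(U)$ for every open
$U \subset Wg$. If the generating sets shrink to the identity, then $g$ is the
identity.
\end{enumerate}
In particular, almost surely
	\[
	\dimh E(\omega) = \inf\left\{ t \in (0,Q]; \,
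	\sum_n \Phi^t(K_n) < \infty \right\},
	\]
with $\inf\emptyset = Q$. The same holds with boxes $P_n(\I^N)$ in place of
$\exp K_n$, if the maps $P_n$ belong to one analytic family and none of their
Jacobians vanishes identically.
\end{theorem}

For example, consider the box $|x_1| \leq \rho_1$, $|x_2| \leq \rho_2$,
$|z| \leq h$ in the first Heisenberg group, where $\rho_1 \geq \rho_2$. Up to
order and constant factors, its directed singular values are
	\begin{equation}\label{h1values}
	\begin{cases}
	\rho_1, \ \rho_2, \ \sqrt h, \ \sqrt h
	& \text{if } h \geq \rho_1\rho_2, \\
	\rho_1, \ \sqrt{\rho_1\rho_2}, \ \sqrt{\rho_1\rho_2}, \ h/\rho_1
	& \text{if } h \leq \rho_1\rho_2.
	\end{cases}
	\end{equation}
Taking $\rho_1 = \rho_2 = r_1$ and $h = r_2^2$ recovers \cite[Theorem 1.1]{EJJ}.
A closed formula for every convex body in every Heisenberg group is given in
Section~\ref{examples}.

The geometric meaning of \eqref{defphi} is explained by the next proposition.
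Let $\Cov(A,r)$ be the least number of sets of diameter at most $r$ needed to
cover $A$.

\begin{proposition}\label{contentprop}
For convex bodies $K$ in a fixed bounded subset of $\lie$,
	\[
	\Cov(\exp K, r) \approx \cN_K(r)
	\qquad\text{and}\qquad
	\hmeas^f_\infty(\exp K) \approx \Phi^f(K),
	\]
with constants independent of $K$, $r$ and $f$. The same holds for the boxes of
an analytic family.
\end{proposition}

The divergence half of Theorem~\ref{mainthm} is deduced from a result that
needs no group structure. Let $M$ be a connected real analytic manifold of
dimension $N$. Let $(Z_j)$ be finitely many analytic vector fields, spanning
every tangent space and equipped with positive integer degrees $e_j$. Assume
that $[Z_i,Z_j]$ is a combination, with smooth coefficients, of those $Z_l$ for
which $e_l \leq e_i + e_j$. Following Nagel, Stein and Wainger \cite{NSW}, let
$d(x,x')$ be the infimum of all $r$ such that $x$ and $x'$ are joined by an
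absolutely continuous curve $\gamma\colon[0,1] \to M$ with
	\begin{equation}\label{admissible}
	\gamma'(\tau) = \sum_j \kappa_j(\tau) Z_j(\gamma(\tau)),
	\qquad |\kappa_j(\tau)| \leq r^{e_j}.
	\end{equation}
The metric on $M$ may be $d$ or any locally bi-Lipschitz equivalent one. By
\cite[Theorem 4]{NSW}, every analytic sub-Riemannian metric is locally of this
kind: take for $Z_j$ the commutators of the horizontal fields up to a
sufficient length, with the length as degree. In $G$ one can take $Z_j = X_j$
and $e_j = w_j$.

A frame $X_1,\dots,X_N$ chosen among the $Z_j$, with degrees $w_1,\dots,w_N$,
is \emph{minimal} on a set $S$ if at each point of $S$ it is a basis, and no
basis chosen among the $Z_j$ has a smaller sum of degrees there. The symbols
$\theta_J$, $w(J)$ and $Q$ then refer to this frame. A \emph{cell} is the image
$S$ of an analytic embedding $\Sigma\colon \I^m \to M$, where $m \geq 0$, on
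which some frame is minimal. Every analytic submanifold of $M$, including $M$
itself, is a countable union of cells (Lemma~\ref{celllemma}), so it is enough
to describe limsup sets cell by cell.

Let $Y$ be an analytic manifold of dimension $L$ with an analytic volume form
$v$. Let $W \subset Y$ be open and relatively compact, and let $(\omega_n)$ be
independent points of $W$ with law proportional to $|v|$.

\begin{theorem}\label{generalthm}
Let $S = \Sigma(\I^m)$ be a cell. Let $T_n\colon \I^m \times \I^L \to Y$ be maps
from one analytic family, with values in $W$, such that for each $n$ the
Jacobian of $T_n(s,u)$ with respect to $u$ is not identically zero. Put
	\[
	R_n(y) = \left\{ \Sigma(s); \, y \in T_n(s,\I^L) \right\}
	\qquad\text{and}\qquad
	E(\omega) = \limsup_n R_n(\omega_n).
	\]
Define $\cN_n$ and $\Phi_n^f$ by \eqref{defphi}, using
	\[
	a_J(n) = \max_{\I^m \times \I^L}
	\left| T_n^* v \wedge \Sigma^*\theta_J \right|.
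	\]
Then, for each gauge $f$, almost surely every relatively open $U \subset S$
satisfies
	\[
	\hmeas^f(U \cap E(\omega)) =
	\begin{cases}
	0 & \text{if } \sum_n \Phi_n^f < \infty, \\
	\hmeas^f(U) & \text{if } \sum_n \Phi_n^f = \infty.
	\end{cases}
	\]
In particular, $\dimh E(\omega) = \inf\{t > 0; \, \sum_n \Phi^t_n < \infty\}$
almost surely.
\end{theorem}

In a group, the choice $T_n(s,u) = \Sigma(s) P_n(u)^{-1}$ gives
$R_n(y) = S \cap y P_n(\I^N)$. Right translates are obtained in the same way,
and so are Euclidean translates when $M = \rea^N$. If the boxes shrink to the
identity and $S \subset W$, then $T_n$ has values in $W$ for all large $n$.
Analyticity is used throughout Section~\ref{geometry}, and nothing is claimed
for structures that are merely smooth. For groups this is no restriction.

The new ingredient is the geometry of Section~\ref{geometry}. Its probabilistic
complement is the following variant of \cite[Theorem 1.3]{EJJ} and of the
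theorem of Eriksson-Bique. A proof is included because those results do not
cover our setting.

\begin{theorem}\label{auxthm}
Let $\sigma$ be a Borel probability measure on a compact metric space $S$. Let
$f$ be a continuous gauge such that $f(2r) \lesssim f(r)$ and
$\sup_x \sigma(B(x,r)) = o(f(r))$ as $r \to 0$. Let $U_n(y) \subset S$ be sets
such that $\{(x,y); \, x \in U_n(y)\}$ is open in $S \times Y$. Suppose that
there are numbers $b_n \geq 0$ with
	\begin{align}
	\label{frostman}
	b_n \, \sigma\big(U_n(y) \cap B(x,r)\big) &\leq f(r)
	&&\text{for all } n, y, x, r, \\
	\label{divergence}
	\sum_n b_n \, \Prob\big(x \in U_n(\omega_n)\big) &= \infty
	&&\text{for $\sigma$-almost every } x.
	\end{align}
Then almost surely $\hmeas^f(U \cap \limsup_n U_n(\omega_n)) = \infty$ for every
open $U$ with $\sigma(U) > 0$.
\end{theorem}

It rests on a deterministic lemma. The lemma and its proof are modelled on
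\cite[Lemma 1.4]{EJJ} (compare \cite{Falconer}), with the energy replaced by a
bound on the measures of balls.

\begin{lemma}\label{mainlemma}
Let $\sigma$ be a finite Borel measure on a compact metric space $S$ and let
$f$ be a continuous gauge. Let $\varphi_j \geq 0$ be continuous functions such
that $\varphi_j \sigma \to \sigma$ in the weak-$*$ topology and
	\begin{equation}\label{equi}
	\lim_{r \to 0} \, \sup_{j,x} \frac{1}{f(r)}
	\int_{B(x,r)} \varphi_j \,\dd\sigma = 0.
	\end{equation}
Then $\hmeas^f(U \cap \limsup_j \supp\varphi_j) = \infty$ for every open $U$
with $\sigma(U) > 0$.
\end{lemma}

\subsection*{Notation and conventions}
The ball $B(x,r)$ is open and $\overline B(x,r)$ is closed. The relation
$a \lesssim b$ means $a \leq Cb$, and $a \approx b$ means
$a \lesssim b \lesssim a$. Implicit constants may depend on the ambient spaces
and on the analytic families, but not on their members. Forms on $\rea^k$ carry
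the Euclidean norm. We write $\leb$ for Lebesgue measure and $\vol_j$ for the
Euclidean $j$-dimensional Hausdorff measure.

\section{Proof of Lemma~\ref{mainlemma}}

Given $\varepsilon > 0$, choose a continuous $\chi\colon[0,\infty) \to [0,1]$
that equals $1$ on $[0,\varepsilon]$ and $0$ on $[2\varepsilon,\infty)$. For
measures $\mu$ on $S$, let
	\[
	\|\mu\| = \sup_{x \in S, \, r > 0} \frac{\chi(r)\,\mu(B(x,r))}{f(r)}.
	\]
Since the balls are open, $\|\mu\|$ is weak-$*$ lower semicontinuous. In
particular, \eqref{equi} implies that $\|\sigma\| \to 0$ as
$\varepsilon \to 0$.

We claim that every continuous $\rho \geq 0$ satisfies
	\begin{equation}\label{usc}
	\limsup_{j \to \infty} \|\rho\varphi_j\sigma\| \leq \|\rho\sigma\|.
	\end{equation}
Choose $x_j \in S$ and $r_j \leq 2\varepsilon$ that attain
$\|\rho\varphi_j\sigma\|$ up to an error $1/j$. Pass to a subsequence that
realises the upper limit and along which $x_j \to x$ and $r_j \to r$. If
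$r = 0$, the upper limit is $0$ by \eqref{equi}. If $r > 0$, weak-$*$
convergence bounds it by $\chi(r) (\rho\sigma)(B(x,r')) / f(r)$ for every
$r' > r$. Since $\chi / f$ is continuous at $r$, letting $r' \to r$ gives
\eqref{usc}.

Fix a continuous $\rho_0\colon S \to [0,1]$, independent of $\varepsilon$, with
support in $U$ and with $\sigma(\rho_0) > 0$. By \eqref{usc} and weak-$*$
convergence, indices $j_1 < j_2 < \dots$ can be chosen one after another so
that the products $\rho_i = \rho_0 \varphi_{j_1} \cdots \varphi_{j_i}$ satisfy
	\[
	\sigma(\rho_i) > \tfrac12 \sigma(\rho_0)
	\qquad\text{and}\qquad
	\|\rho_i\sigma\| < 2\|\sigma\|.
	\]
The second inequality bounds the total masses, so $(\rho_i\sigma)$ has an
accumulation point $\mu$. It is supported in
$U \cap \bigcap_i \supp\varphi_{j_i}$, and the mass distribution principle gives
	\[
	\hmeas^f\Big(U \cap \limsup_j \supp\varphi_j\Big)
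	\geq \frac{\mu(S)}{\|\mu\|}
	\geq \frac{\sigma(\rho_0)}{4\|\sigma\|}.
	\]
The right-hand side tends to infinity as $\varepsilon \to 0$. \qed

\section{Proof of Theorem~\ref{auxthm}}

Write $U_n = U_n(\omega_n)$ and $\bar\sigma(r) = \sup_x \sigma(B(x,r))$. Fix $j$
and let $\eta = 2^{-j}$. We shall construct, with probability at least
$1 - 2\eta$, a function $\varphi_j$ for Lemma~\ref{mainlemma}.

Choose $\varepsilon \leq \eta$ such that $\bar\sigma(5r) \leq \eta^3 f(r)$ for
$r \leq 2\varepsilon$. Let $\mathcal C$ be a finite Borel partition of $S$ into
sets of diameter less than $\varepsilon$, and let $\beta \geq 1/\eta$ be large.
By \eqref{divergence} there is a finite set $F \subset \{j, j+1, \dots\}$ such
that
	\[
	g(x) = \sum_{n \in F} b_n \Prob(x \in U_n)
	\]
is at least $\beta$ on a Borel set $D$ with $\sigma(D) \geq 1 - \eta$. For
$n \in F$, let $\nu_n$ be the restriction of $b_n g^{-1} \sigma$ to
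$D \cap U_n$, and let $\nu = \sum_{n \in F} \nu_n$. The random measures $\nu_n$
are independent, and
	\begin{equation}\label{nun}
	\E\nu = \sigma|_D, \qquad \nu_n(B(x,r)) \leq f(r)/\beta.
	\end{equation}
Thus the variance of $\nu(C)$ is at most $f(\varepsilon)\sigma(C)/\beta$ for
$C \in \mathcal C$. If $\beta$ is large enough, Chebyshev's inequality shows
that with probability at least $1 - \eta$,
	\begin{equation}\label{cells}
	|\nu(C) - \sigma(C \cap D)| \leq \eta\,\sigma(C)
	\qquad\text{for every } C \in \mathcal C.
	\end{equation}

Next we remove the places where the measures pile up. Let $H$ be the open set
of those $x$ for which $\nu(B(x,r)) > \eta f(r)$ for some
$r \leq 2\varepsilon$. Define $H_n \subset H$ in the same way, with
$\nu - \nu_n$ in place of $\nu$. The $5r$-covering lemma provides disjoint
balls $B(x_i,r_i)$ such that
	\[
	\sigma(H) \leq \sum_i \bar\sigma(5r_i) \leq \eta^3 \sum_i f(r_i)
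	\leq \eta^2 \nu(S).
	\]
Since $H_n$ is independent of $\nu_n$,
	\[
	\E \sum_{n \in F} \nu_n(H_n)
	= \E \sum_{n \in F} (\E\nu_n)(H_n)
	\leq \E \sigma(H) \leq \eta^2.
	\]
So with probability at least $1 - 2\eta$, both \eqref{cells} and
$\sum_n \nu_n(H_n) \leq \eta$ hold. Assume this, and put
$\nu' = \sum_{n \in F} \nu_n|_{S \setminus H_n}$.

If $r \leq \varepsilon$ and $\nu'(B(x,r)) > 0$, then $B(x,r)$ contains a point
$x' \notin H_n$ for some $n$. By \eqref{nun},
	\[
	\nu'(B(x,r)) \leq (\nu - \nu_n)(B(x',2r)) + \nu_n(B(x',2r))
	\leq 2\eta f(2r).
	\]
If $r > \varepsilon$, then \eqref{cells} gives
$\nu'(B(x,r)) \leq 2\bar\sigma(2r)$.

The measure $\nu'$ has a bounded density $\psi$ that vanishes outside the open
set $\bigcup_{n \in F} U_n$. Approximate $\psi$ in $L^1(\sigma)$ by a continuous
function $\varphi_j$, supported in this open set, with
$0 \leq \varphi_j \leq \sup\psi$. The measure of a ball of radius $r$ changes by
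at most the smaller of $\|\varphi_j - \psi\|_1$ and $\bar\sigma(r) \sup\psi$.
As $\bar\sigma = o(f)$, a close enough approximation gives
	\[
	\int_{B(x,r)} \varphi_j \,\dd\sigma \leq 3\eta f(2r) + 2\bar\sigma(2r)
	\qquad\text{and}\qquad
	\sum_{C \in \mathcal C}
	\left| \int_C \varphi_j \,\dd\sigma - \sigma(C) \right| \leq 4\eta
	\]
for all $x$ and $r$.

By the Borel--Cantelli lemma, almost surely the construction succeeds for all
large $j$. The second estimate then gives $\varphi_j\sigma \to \sigma$. The
first one gives \eqref{equi}, because any finite number of the $\varphi_j$ are
bounded. Since $\limsup_j \supp\varphi_j \subset \limsup_n U_n$,
Lemma~\ref{mainlemma} applies and proves the theorem. \qed

\section{Covering numbers and Hausdorff content of boxes}\label{geometry}

Both the covering numbers of a box and the concentration of its natural measure
will be bounded in terms of the same determinants. The idea of estimating
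covering numbers through minors and uniform bounds for tame sets goes back to
Vitushkin and Yomdin, see \cite{YC}.

\subsection{Analytic families}

A set is called \emph{definable} if it is globally subanalytic. We use the
following standard facts, see \cite{vdDM}. The class of definable sets is
closed under Boolean operations and projections. It contains every subset of a
compact cube given by an equation between analytic maps into a manifold. A
definable set is a finite union of analytic submanifolds, and each point of its
closure is the endpoint of an analytic arc that otherwise lies in the set. The
members of a definable family have a bounded number of connected components.

It follows that if $(\Gamma_b)$ is a definable family of subsets of a fixed
cube, then
	\begin{equation}\label{tame}
	\vol_j(\Gamma_b) \lesssim 1
	\qquad\text{whenever } \dim\Gamma_b \leq j.
	\end{equation}
Indeed, $\vol_j(\Gamma_b)$ is at most the sum of
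$\int \#(\Gamma_b \cap \pi^{-1}(t)) \,\dd t$ over the coordinate projections
$\pi$ onto $\rea^j$. Almost all the fibres are finite, and hence of bounded
cardinality.

\begin{lemma}\label{imagelemma}
Let $F_c$ be an analytic family of maps from $\I^k$ into a $j$-dimensional
manifold with a smooth $j$-form $\beta$. Then
	\[
	\int_{F_c(\I^k)} |\beta| \lesssim \max_{\I^k} |F_c^*\beta|.
	\]
\end{lemma}

\begin{proof}
Let $\Gamma_c$ consist of the lexicographically least point of each non-empty
fibre of $F_c$. These sets form a definable family, and $F_c$ maps $\Gamma_c$
bijectively onto $F_c(\I^k)$. By the rank theorem, a smooth map into a
$j$-dimensional manifold is not injective on any submanifold of larger
dimension. Hence $\dim\Gamma_c \leq j$, and the claim follows from the area
formula and \eqref{tame}.
\end{proof}

The next lemma comes from a Bernstein inequality of the kind proved in
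\cite{FN,RY}.

\begin{lemma}\label{sublevellemma}
Let $\phi_c$ be an analytic family of real functions on $\I^k$ and let
$\mathfrak m(c) = \max_{\I^k} |\phi_c|$. Then
	\[
	\lim_{\varepsilon \to 0} \ \sup_{c; \, \mathfrak m(c) > 0}
	\leb\left\{ z \in \I^k; \,
	|\phi_c(z)| \leq \varepsilon\,\mathfrak m(c) \right\} = 0.
	\]
\end{lemma}

\begin{proof}
Let $D$ be a small closed convex semialgebraic neighbourhood of $\I^k$ in
$\mathbf C^k$, so that the family extends holomorphically near
$\Lambda \times D$. Put $\mathfrak m^*(c) = \max_D |\phi_c|$. We first show that
the definable function $\mathfrak m^*/\mathfrak m$ is bounded on
$\{\mathfrak m > 0\}$. If not, there is an analytic arc $c(\tau)$, $\tau \geq 0$,
such that for $\tau > 0$ the ratio is defined, and it tends to infinity as
$\tau \to 0$. Write $\phi_{c(\tau)}(z) = \tau^j \psi(\tau,z)$ with $\psi$
holomorphic and $j$ maximal. Then $\psi(0,\cdot)$ is not identically zero on
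$\I^k$, so the ratio has a finite limit. This is a contradiction.

By Montel's theorem, every sequence of functions $\phi_c/\mathfrak m(c)$ now has
a subsequence converging uniformly on $\I^k$ to an analytic function of maximum
modulus $1$. If the lemma failed, such a limit would vanish on a set of
positive measure, which is impossible.
\end{proof}

The lemma applies to norms of analytic forms, by squaring. In particular, for
an analytic family of maps $P\colon \I^k \to G$ and a fixed $\eta \in (0,1]$,
	\begin{equation}\label{subbox}
	a_J\big(P(\eta\,\cdot)\big) \approx a_J(P),
	\end{equation}
where the constants depend on $\eta$.

\subsection{Rescaled exponential coordinates}

Let $S \subset M$ be compact and let $X_1,\dots,X_N$ be minimal on $S$. Near
$S$, let $\lambda = |\theta_1 \wedge \dots \wedge \theta_N|$ and let $\theta$ be
the column of the forms $\theta_i$. Let $\delta_r$ be the diagonal matrix with
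entries $r^{w_i}$, and let $\Psi_r(x,\xi)$ be the image of $x$ under the time
one flow of $\sum_i r^{w_i}\xi_i X_i$.

The estimates of Lemmas~\ref{coverlemma} and \ref{masslemma} below are
unaffected by a locally bi-Lipschitz change of metric. In proving them we may
therefore use the metric $d$ defined by \eqref{admissible}. By
\cite[Theorem 1]{NSW}, for small $r$ and uniformly for $x$ in a compact set,
	\begin{equation}\label{nsw}
	\lambda(B(x,r)) \approx \sum_{j_1,\dots,j_N}
	\left|\det(Z_{j_1},\dots,Z_{j_N})(x)\right| r^{e_{j_1} + \dots + e_{j_N}}.
	\end{equation}
The following lemma is a form of the ball-box theorem of \cite{NSW}. We derive
it from \eqref{nsw} in the shape needed here.

\begin{lemma}\label{framelemma}
There are $r_0, \kappa > 0$ such that the following holds for $x \in S$ and
$0 < r \leq r_0$.
\begin{enumerate}[label=\roman*)]
\item
The map $\Psi_r(x,\cdot)$ embeds $\I^N$ in $M$. Its image has $\lambda$-measure
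comparable to $r^Q$, contains $B(x,\kappa r)$ and is contained in
$\overline B(x,r)$.
\item
At each point $(x,\xi)$ with $\xi \in \I^N$, there are matrices $A_1$, $A_2$ of
norm $\lesssim 1$ such that
	\[
	\delta_r^{-1} \Psi_r^*\theta = A_1 \delta_r^{-1}\theta_x + A_2 \,\dd\xi.
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
The embedding property and the volume estimate follow from the inverse function
theorem. The inclusion in $\overline B(x,r)$ follows from \eqref{admissible}.

Let $x' \in \overline B(x,r)$. By \eqref{nsw} at $x$ and the minimality of the
frame,
	\[
	\lambda(B(x',r)) \leq \lambda(B(x,2r)) \lesssim r^Q.
	\]
Now use \eqref{nsw} at $x'$, keeping only the term given by the frame with
$X_l$ replaced by $Z_j$. That term is $|\theta_l(Z_j)| \, r^{Q - w_l + e_j}$.
Together with the assumption on the brackets, this shows that on
$\overline B(x,r)$,
	\begin{equation}\label{coefficients}
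	|\theta_l(Z_j)| \lesssim r^{w_l - e_j}
	\qquad\text{and}\qquad
	|\theta_l([X_i,X_j])| \lesssim r^{w_l - w_i - w_j}.
	\end{equation}

Vary $(x,\xi)$ in a direction $(\dot x,\dot\xi)$, and let $V(\tau)$ be the
resulting variation of the curve $\tau \mapsto \Psi_r(x,\tau\xi)$. Since
$\dd\theta_l(X_i,X_j) = -\theta_l([X_i,X_j])$, the vector
$\zeta = \delta_r^{-1}\theta(V)$ satisfies
	\[
	\zeta_l' = \dot\xi_l -
	\sum_{i,j} \xi_i \, r^{w_i + w_j - w_l} \, \theta_l([X_i,X_j]) \, \zeta_j,
	\qquad
	\zeta(0) = \delta_r^{-1}\theta(\dot x).
	\]
By \eqref{coefficients}, the matrix of this linear system has norm $O(|\xi|)$.
Gr\"onwall's inequality gives \emph{ii)}, with both $A_1$ and $A_2$ of the form
$\mathrm{Id} + O(|\xi|)$.

Choose $\xi_0 \in (0,1)$ so that $\|A_2^{-1}\| \leq 2$ for $|\xi| \leq \xi_0$.
Let $\gamma$ start at $x$ and satisfy \eqref{admissible} with $\kappa r$ in
place of $r$, where $\kappa \leq 1$. Then $\gamma$ stays in $\overline B(x,r)$,
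and \eqref{coefficients} gives $|\delta_r^{-1}\theta(\gamma')| \lesssim \kappa$.
As long as $\gamma(\tau) = \Psi_r(x,\xi(\tau))$ with $|\xi(\tau)| \leq \xi_0$,
it follows that $|\xi'| \lesssim \kappa$. If $\kappa$ is small, $|\xi(\tau)|$
cannot reach $\xi_0$ for $\tau \leq 1$. This proves the remaining inclusion.
\end{proof}

\subsection{Upper bound for covering numbers}

One pair of estimates will serve for both deterministic and random boxes. Let
$(P_c,T_c)\colon \I^k \to M \times Y$ be an analytic family such that
$P_c(\I^k) \subset S$ for all $c$. Put
	\[
	R_c(y) = P_c\big(T_c^{-1}(y)\big)
	\qquad\text{and}\qquad
	a_J(c) = \max_{\I^k} \left|T_c^*v \wedge P_c^*\theta_J\right|,
	\]
and define $\cN_c$ by \eqref{defphi}. The case $L = 0$ is allowed. Then $Y$ is a
point, $v = 1$ and $R_c = P_c(\I^k)$. Note that
$a_J(c) \lesssim a_\emptyset(c)$ and $\cN_c(2r) \approx \cN_c(r)$.

\begin{lemma}\label{coverlemma}
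For all $c$ and $r > 0$, the function $y \mapsto \Cov(R_c(y),r)$ has a Borel
majorant whose integral with respect to $|v|$ is $\lesssim \cN_c(r)$.
\end{lemma}

\begin{proof}
Since $\cN_c(r) \approx a_\emptyset(c)$ for $r \geq r_0$, it is enough to
estimate $\Cov(R_c(y),4r)$ for $r \leq r_0$. The maps
	\[
	F_{c,r}(z,\xi) = \big(T_c(z), \Psi_r(P_c(z),\xi)\big),
	\qquad (z,\xi) \in \I^k \times \I^N,
	\]
form an analytic family with parameters $c$ and $r \in [0,r_0]$. Let
$\Delta_y \subset M$ be the section over $y$ of the compact image of $F_{c,r}$.
Take a maximal set of points $x_i \in R_c(y)$ with mutual distances greater
than $2r$. By Lemma~\ref{framelemma}~\emph{i)}, the sets $\Psi_r(x_i,\I^N)$ are
disjoint subsets of $\Delta_y$ with measure comparable to $r^Q$. Hence
	\[
	\Cov(R_c(y),4r) \lesssim r^{-Q}\lambda(\Delta_y).
	\]
By Lemma~\ref{framelemma}~\emph{ii)},
	\[
	r^{-Q} F_{c,r}^*(v \wedge \theta_1 \wedge \dots \wedge \theta_N)
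	= T_c^*v \wedge \bigwedge_{i=1}^N
	\left(A_1 \delta_r^{-1} P_c^*\theta + A_2 \,\dd\xi\right)_i.
	\]
This is a linear combination, with bounded coefficients, of the forms
$r^{-w(J)} T_c^*v \wedge P_c^*\theta_J \wedge \dd\xi_{J'}$. Its norm is
therefore $\lesssim \cN_c(r)$. Lemma~\ref{imagelemma} and Fubini's theorem give
$\int r^{-Q}\lambda(\Delta_y) \,|v| \lesssim \cN_c(r)$.
\end{proof}

\subsection{Upper bound for the mass of a ball}

\begin{lemma}\label{masslemma}
Let $y \in Y$, $x \in M$ and $r > 0$. Let $F$ be the set of interior points $z$
of $\I^k$ at which $T_c(z) = y$, $T_c^*v \neq 0$ and $P_c(z) \in B(x,r)$. Then
for every $J$,
	\[
	\int_F \frac{|T_c^*v \wedge P_c^*\theta_J|}{|T_c^*v|} \,\dd\vol_{k-L}
	\lesssim r^{w(J)}.
	\]
\end{lemma}

\begin{proof}
The set $F$ is a manifold of dimension $k - L$. Its tangent space is the kernel
of the decomposable form $T_c^*v$, so the integrand is the norm of the
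restriction of $P_c^*\theta_J$ to $F$. In particular the integrand is bounded,
and for $r \geq \kappa r_0 / 2$ the claim follows from \eqref{tame} applied to
the regular parts of the fibres of $T_c$.

Otherwise, fix $z_0 \in F$ and let $\rho = 2r/\kappa$. By
Lemma~\ref{framelemma}~\emph{i)}, the equation
$P_c(z) = \Psi_\rho(P_c(z_0),\xi(z))$ defines a smooth map
$\xi\colon F \to \I^N$. Its graph lies in
	\[
	\left\{ (z,\xi) \in \I^k \times \I^N; \, T_c(z) = T_c(z_0), \
	T_c^*v(z) \neq 0, \ P_c(z) = \Psi_\rho(P_c(z_0),\xi) \right\}.
	\]
These sets have dimension at most $k - L$ and form a definable family with
parameters $c$, $z_0$ and $\rho$. So the graph has bounded volume, by
\eqref{tame}.

By Lemma~\ref{framelemma}~\emph{ii)},
$\delta_\rho^{-1}P_c^*\theta = A_2\,\dd\xi$ on $F$. Hence the integrand is at
most a constant times $\rho^{w(J)}$ times the largest minor of order $\#J$ of
$D\xi$, computed in an orthonormal basis of the tangent space of $F$. By the
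Cauchy--Binet formula, each such minor is at most
$\det(\mathrm{Id} + D\xi^{\mathsf T} D\xi)^{1/2}$. The integral of this last
function over $F$ is the volume of the graph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contentprop}]
Consider first an analytic family $P_c\colon \I^k \to G$. The frame
$X_1,\dots,X_N$ is minimal on all of $G$, so the two lemmas apply with $L = 0$.
Lemma~\ref{coverlemma} gives $\Cov(R_c,r) \lesssim \cN_c(r)$, and hence
$\hmeas^f_\infty(R_c) \lesssim \Phi^f(P_c)$.

By Lemma~\ref{sublevellemma} there is $\varepsilon > 0$, independent of $c$,
such that the inequalities $|P_c^*\theta_J| \geq \varepsilon a_J(c)$ hold
simultaneously for all $J$ on a set $\good_c$ of at least half the measure of
$\I^k$. Let $\mu$ be the image of $\leb|_{\good_c}$ under $P_c$. Then
Lemma~\ref{masslemma} gives $a_J(c)\,\mu(B(x,r)) \lesssim r^{w(J)}$ for every
$J$. Thus
	\[
	\mu(B(x,r)) \lesssim \frac{1}{\cN_c(r)}
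	\qquad\text{and}\qquad
	\Phi^f(P_c)\,\mu(B(x,r)) \lesssim f(r)
	\]
for all $x$ and $r$. Both lower bounds follow from the mass distribution
principle.

Now let $K$ be a convex body and put $\eta = (2N^{3/2})^{-1}$. By John's
theorem there is an invertible affine map $p\colon \rea^N \to \lie$ with
	\begin{equation}\label{john}
	p(\eta\I^N) \subset K \subset p(\I^N).
	\end{equation}
As $K$ varies in a bounded set, the maps $P = \exp \circ\, p$ lie in one
analytic family. Multilinearity gives
$a_J(P(\eta\,\cdot)) \lesssim a_J(K) \lesssim a_J(P)$, and by \eqref{subbox} all
three numbers are comparable. So the claim for $K$ follows from that for the
two boxes.
\end{proof}

\section{Proofs of Theorems~\ref{mainthm} and \ref{generalthm}}

We first justify the reduction to cells. Such decompositions were used by
Ghezzi and Jean \cite{GJ} to study the Hausdorff measure of $M$ itself.

\begin{lemma}\label{celllemma}
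Every analytic submanifold $M'$ of $M$ is a countable union of cells.
\end{lemma}

\begin{proof}
We may assume that $M'$ is connected. Among the frames that are a basis at some
point of $M'$, choose one with the least sum of degrees. It is minimal on the
open subset of $M'$ where it is a basis, and this subset is a countable union
of cells. The rest of $M'$ is a proper analytic subset, and hence a countable
union of analytic submanifolds of lower dimension. The claim follows by
induction on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalthm}]
The lemmas of Section~\ref{geometry} will be applied with $k = m + L$,
$z = (s,u)$ and $P_c(s,u) = \Sigma(s)$.

Suppose that $\sum_n \Phi^f_n < \infty$. Choose $r_n > 0$ with
$\sum_n f(r_n)\cN_n(r_n) < \infty$. By Lemma~\ref{coverlemma}, almost surely
	\[
	\sum_n f(r_n) \Cov(R_n(\omega_n),r_n) < \infty.
	\]
Then $E(\omega)$ has zero $f$-content, and so $\hmeas^f(E(\omega)) = 0$.

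From now on suppose that $\sum_n \Phi^f_n = \infty$. Choose
$\varepsilon_n \in (0,1)$ tending to $0$ so slowly that
$\sum_n \varepsilon_n^2 \Phi^f_n = \infty$. Let
	\[
	j_n = |T_n^*v \wedge \dd s_1 \wedge \dots \wedge \dd s_m|
	\qquad\text{and}\qquad
	V_n = \max j_n > 0,
	\]
so that $j_n$ is the Jacobian of $T_n$ with respect to $u$. Let $\good_n$ be the
open set of interior points of $\I^{m+L}$ at which $j_n > \varepsilon_n V_n$ and
	\[
	|T_n^*v \wedge \Sigma^*\theta_J| > \varepsilon_n a_J(n)
	\qquad\text{for all $J$ with } a_J(n) > 0.
	\]
By Lemma~\ref{sublevellemma}, $\leb(\I^{m+L} \setminus \good_n) \to 0$. Define
	\[
	U_n(y) = \left\{ \Sigma(s); \, T_n(s,u) = y
	\text{ for some $u$ with } (s,u) \in \good_n \right\} \subset R_n(y).
	\]
The map $(s,u) \mapsto (s,T_n(s,u))$ is a local diffeomorphism on $\good_n$, so
these sets have the openness property required in Theorem~\ref{auxthm}.

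Let $\sigma_0$ be the image of $\leb|_{\I^m}$ under $\Sigma$. On a regular fibre
of $T_n$, the projection $(s,u) \mapsto s$ has Jacobian $j_n/|T_n^*v|$. On
$\good_n$, and for $J$ with $a_J(n) > 0$, this is at most
$V_n/(\varepsilon_n a_J(n))$ times the integrand in Lemma~\ref{masslemma}. The
area formula and that lemma therefore give
	\begin{equation}\label{firstcond}
	\sigma_0\big(U_n(y) \cap B(x,r)\big)
	\lesssim \frac{V_n}{\varepsilon_n \cN_n(r)}.
	\end{equation}

The regular points in a fibre of $T_n(s,\cdot)$ are isolated, so their number
is bounded by \eqref{tame}. Since $T_n$ has values in $W$, the area formula
yields
	\[
	\Prob\big(\Sigma(s) \in U_n(\omega_n)\big) \gtrsim
	\varepsilon_n V_n \, \leb\{u; \, (s,u) \in \good_n\}.
	\]
Put $b_n = \varepsilon_n\Phi^f_n/V_n$. If $D \subset \I^m$ has positive measure,
then
	\[
	\sum_n \int_D b_n \Prob\big(\Sigma(s) \in U_n(\omega_n)\big) \,\dd s
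	\gtrsim \sum_n \varepsilon_n^2 \Phi^f_n \,
	\leb\big(\good_n \cap (D \times \I^L)\big) = \infty.
	\]
As $D$ is arbitrary, it follows that
	\begin{equation}\label{secondcond}
	\sum_n b_n \Prob\big(x \in U_n(\omega_n)\big) = \infty
	\qquad\text{for $\sigma_0$-almost every } x.
	\end{equation}

Let $q$ be the largest $w(J)$ for which $\Sigma^*\theta_J \not\equiv 0$. This is
the degree of $S$ in the sense of \cite{Gromov,MV}. Any $J$ attaining it has
$m$ elements, since otherwise $J$ could be enlarged. Fix such a $J$, and let
$\sigma$ be the normalised image under $\Sigma$ of the measure
$|\Sigma^*\theta_J|\,\dd s$. Then $\sigma \lesssim \sigma_0$, and $\sigma$
charges every non-empty relatively open subset of $S$. Lemma~\ref{masslemma}
with $L = 0$ gives $\sigma(B(x,r)) \lesssim r^q$.

\emph{The case $f(r)/r^q \to \infty$ as $r \to 0$.} Let
	\[
	h(r) = \inf_{\rho > 0} f(\rho) \max(1, r/\rho)^q.
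	\]
Then $h \leq f$ and $h$ is non-decreasing. For $r > 0$ we have
$h(r)/r^q = \inf_{\rho \leq r} f(\rho)/\rho^q$, which is positive and
non-increasing, and tends to infinity as $r \to 0$. So $h$ is a continuous
gauge with $h(2r) \leq 2^q h(r)$. Since $a_J(n) = 0$ for $w(J) > q$, we have
$\cN_n(\rho) \leq \max(1,r/\rho)^q \cN_n(r)$, and hence
$\Phi^f_n \leq h(r)\cN_n(r)$ for all $r > 0$. Now \eqref{firstcond} and
\eqref{secondcond} show that Theorem~\ref{auxthm} applies to $\sigma$, $h$ and a
constant multiple of $(b_n)$. Thus almost surely
$\hmeas^f(U \cap E(\omega)) \geq \hmeas^h(U \cap E(\omega)) = \infty$ for all
non-empty relatively open $U$.

\emph{The case $\liminf_{r \to 0} f(r)/r^q < \infty$.} Allowing the constants to
depend on $f$, we have
	\[
	\Phi^f_n \lesssim \lim_{r \to 0} r^q \cN_n(r)
	= \max_{w(J) = q} a_J(n) \lesssim V_n.
	\]
So $(b_n)$ is bounded. By \eqref{secondcond}, the Borel--Cantelli lemma and
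Fubini's theorem, $\sigma_0(S \setminus E(\omega)) = 0$ almost surely. Apply
Lemma~\ref{coverlemma} with $L = 0$ to the family
$s \mapsto \Sigma((1-\ell)s_0 + \ell s)$, where $s_0 \in \I^m$ and
$\ell \in [0,1]$. Its coefficients $a_J$ are $\lesssim \ell^{\#J}$, and they
vanish when $\Sigma^*\theta_J \equiv 0$. Hence every subcube $D \subset \I^m$
satisfies
	\[
	\hmeas^f(\Sigma(D)) \leq \liminf_{r \to 0} f(r)\Cov(\Sigma(D),r)
	\lesssim \leb(D).
	\]
It follows that $\sigma_0$-null sets are $\hmeas^f$-null, and so
$\hmeas^f(S \setminus E(\omega)) = 0$ almost surely.

The dimension formula follows, because $\Phi^t_n = 0$ for $t > q$, while the
bound on $\sigma$ gives $\hmeas^t(S) > 0$ for $t \leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{contentprop} and left invariance, the $f$-content of
$E(\omega)$ is at most a constant times any tail of the series. This proves
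\emph{i)}.

By \eqref{john} and the comparison following it, it is enough to prove
\emph{ii)} for boxes $P_n(\I^N)$. The points $P_n(0)$ lie in a compact set.
Hence there is $g \in G$ such that, for every $\eta > 0$, the series
$\sum \Phi^f(P_n)$ diverges when restricted to the indices with
$P_n(0) \in B(g,\eta)$. If the boxes shrink to the identity, then $g$ is the
identity.

Let $S = \Sigma(\I^N) \subset Wg$ be a cell of full dimension. Choose $\eta$ so
small that, for the indices just described, the maps
	\[
	T_n(s,u) = \Sigma(s) \widetilde P_n(u)^{-1},
	\qquad \widetilde P_n(u) = P_n(\eta u),
	\]
have values in $W$. Take $Y = G$ and $v = \theta_1 \wedge \dots \wedge \theta_N$.
Then $T_n^*\theta = \Ad_{\widetilde P_n(u)}
(\Sigma^*\theta - \widetilde P_n^*\theta)$, and so
	\begin{equation}\label{groupform}
	T_n^*v = \det\Ad_{\widetilde P_n(u)} \,
	\bigwedge_{i=1}^N \big(\Sigma^*\theta_i - \widetilde P_n^*\theta_i\big).
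	\end{equation}
The determinant is comparable to $1$, and the forms $\Sigma^*\theta_i$ are a
coframe on $\I^N$. Up to this determinant, $T_n^*v \wedge \Sigma^*\theta_J$ is
the sum over $J' \supset J$ of the terms
$\pm\widetilde P_n^*\theta_{J'} \wedge \Sigma^*\theta_{J \cup (J')^c}$. The index
sets $J \cup (J')^c$ are distinct, so there is no cancellation, and
	\[
	|T_n^*v \wedge \Sigma^*\theta_J|
	\approx \max_{J' \supset J} |\widetilde P_n^*\theta_{J'}|
	\approx |\widetilde P_n^*\theta_J|.
	\]
By \eqref{subbox}, $a_J(n) \approx a_J(P_n)$. The proof of
Theorem~\ref{generalthm} now shows that almost surely either $E(\omega)$ has
infinite measure in every non-empty relatively open subset of $S$, or
$\hmeas^f(S \setminus E(\omega)) = 0$. Countably many such cells cover $Wg$, and
\emph{ii)} follows. The dimension formula is obtained by applying \emph{i)} and
\emph{ii)} to countably many gauges $r^t$.
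\end{proof}

\section{Examples}\label{examples}

\subsection{Convex bodies in the Heisenberg groups}

Let $\heis^k = \rea^{2k} \times \rea$ with the product
$(x,z)(x',z') = (x + x', z + z' + 2\varsigma(x,x'))$, where $\varsigma$ is the
standard symplectic form. Let $x_j$ be the coordinates in an arbitrary
orthonormal basis $(\mathbf e_j)$ of $\rea^{2k}$, and let
	\[
	K = \Big\{ (x,z); \, |x_j| \leq \rho_j \text{ for all } j, \
	\Big|z - \sum_j \ell_j x_j\Big| \leq h \Big\}.
	\]
Left translations are affine. So by John's theorem and completion of a square,
every convex body has a left translate lying between such a set and a fixed
multiple of it.

The forms $\theta_j = \dd x_j$ have weight $1$ and the form
$\theta_0 = \dd z - 2\varsigma(x,\dd x)$ has weight $2$. For the linear
parametrisation $P$ of $K$, we have $P^*\theta_j = \rho_j\,\dd u_j$ and
	\[
	P^*\theta_0 = h\,\dd u_0 + \sum_j \rho_j
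	\Big(\ell_j - 2\sum_i \rho_i u_i \,
	\varsigma(\mathbf e_i,\mathbf e_j)\Big) \dd u_j.
	\]
Put $\beta_j = \rho_j \max\big(|\ell_j|, \,
\max_i \rho_i |\varsigma(\mathbf e_i,\mathbf e_j)|\big)$. For
$J \subset \{1,\dots,2k\}$ we get $a_J \approx \prod_{j \in J}\rho_j$ and
$a_{J \cup \{0\}} \approx a_J \max(h, \max_{j \notin J}\beta_j)$. Therefore
	\[
	\cN_K(r) \approx
	\max\left(1, \ \frac{h}{r^2}, \
	\max_j \frac{\beta_j}{r\max(r,\rho_j)}\right)
	\prod_{j=1}^{2k} \max\left(1,\frac{\rho_j}{r}\right).
	\]
When $k = 1$ and $\ell_1 = \ell_2 = 0$, we have
$\beta_1 = \beta_2 = \rho_1\rho_2$, and this gives \eqref{h1values}. The
rectangles of \cite{Myllyoja} are not convex in general. They lie between
$P(\eta\I^{2k+1})$ and $P(\I^{2k+1})$ for quadratic maps $P$ and a fixed $\eta$,
so they are covered by the last part of Theorem~\ref{mainthm}.

\subsection{Intersections with curves}

Consider the rectangles of \cite{EJJ} in $\heis^1$, with radius $r_1$ and
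half-height $r_2^2$, and assume that they shrink to the origin. Let
$\rho = \max(r_1,r_2)$. On a horizontal analytic arc in $W$, formula
\eqref{groupform} gives $a_\emptyset \approx r_1\rho^2$, and the coefficient of
weight $1$ is comparable to $r_1^2r_2^2$. On a vertical segment,
$a_\emptyset \approx r_1^2$ and the coefficient of weight $2$ is comparable to
$r_1^2r_2^2$. The terms of the series in Theorem~\ref{generalthm} are thus
	\[
	\Phi^t \approx r_1\rho^2\left(\frac{r_1r_2^2}{\rho^2}\right)^t
	\quad (0 \leq t \leq 1)
	\qquad\text{and}\qquad
	\Phi^t \approx r_1^2 r_2^t \quad (0 \leq t \leq 2),
	\]
respectively. The value $t = 0$, which corresponds to the counting measure,
decides whether the limsup set meets the curve.

\subsection{A singular metric}

Give $\rea^2$ the Grushin metric generated by $\partial_1$ and
$x_1^k\partial_2$, where $k \geq 1$. Place Euclidean squares of side
$\rho_n = n^{-1/\tau}$, where $1 < \tau \leq 2$, at uniformly distributed points
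of a bounded open set $W$ containing the origin. On two-dimensional cells away
from the line $x_1 = 0$, we have $\Phi^t_n \approx \rho_n^t$ for $t \leq 2$. On
that line, the minimal frame $\partial_1,\partial_2$ has weights $1$ and $k+1$,
and $a_\emptyset \approx \rho_n$, $a_{\{2\}} \approx \rho_n^2$. Hence
$\Phi^t_n \approx \rho_n^{1 + t/(k+1)}$ for $t \leq k+1$, and almost surely
	\[
	\dimh(W \cap E(\omega)) = \max\big(\tau, \, (k+1)(\tau-1)\big).
	\]
For $\tau > 1 + 1/k$ the dimension is carried by the singular line. So the
lower-dimensional cells of Lemma~\ref{celllemma} cannot be discarded.

\begin{thebibliography}{18}

\bibitem{vdDM}
van den Dries, L., and Miller, C.,
\emph{Geometric categories and o-minimal structures},
Duke Math. J. 84 (1996), 497--540.

\bibitem{Durand}
Durand, A.,
\emph{On randomly placed arcs on the circle},
in ``Recent developments in fractals and related fields'',
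Birkh\"auser, 2010, pp. 343--351.

\bibitem{EJJ}
Ekstr\"om, F., J\"arvenp\"a\"a, E., and J\"arvenp\"a\"a, M.,
\emph{Hausdorff dimension of limsup sets of rectangles in the Heisenberg
group}, arXiv:1804.10405.

\bibitem{EJJS}
Ekstr\"om, F., J\"arvenp\"a\"a, E., J\"arvenp\"a\"a, M., and Suomala, V.,
\emph{Hausdorff dimension of limsup sets of random rectangles in products of
regular spaces}, Proc. Amer. Math. Soc. 146 (2018), 2509--2521.

\bibitem{EB}
Eriksson-Bique, S.,
\emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem{Falconer}
Falconer, K.,
\emph{Sets with large intersection properties},
J. London Math. Soc. (2) 49 (1994), 267--280.

\bibitem{FanWu}
Fan, A.-H., and Wu, J.,
\emph{On the covering by small random intervals},
Ann. Inst. Henri Poincar\'e Probab. Stat. 40 (2004), 125--131.

\bibitem{FN}
Fefferman, C., and Narasimhan, R.,
\emph{Bernstein's inequality and the resolution of spaces of analytic
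functions}, Duke Math. J. 81 (1995), 77--98.

\bibitem{FJJS}
Feng, D.-J., J\"arvenp\"a\"a, E., J\"arvenp\"a\"a, M., and Suomala, V.,
\emph{Dimensions of random covering sets in Riemann manifolds},
Ann. Probab. 46 (2018), 1542--1596.

\bibitem{GJ}
Ghezzi, R., and Jean, F.,
\emph{Hausdorff measures and dimensions in non equiregular sub-Riemannian
manifolds}, arXiv:1301.3682.

\bibitem{Gromov}
Gromov, M.,
\emph{Carnot--Carath\'eodory spaces seen from within},
in ``Sub-Riemannian geometry'', Progr. Math. 144, Birkh\"auser, 1996,
pp. 79--323.

\bibitem{JJKLS}
J\"arvenp\"a\"a, E., J\"arvenp\"a\"a, M., Koivusalo, H., Li, B., and
Suomala, V.,
\emph{Hausdorff dimension of affine random covering sets in torus},
Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), 1371--1384.

\bibitem{MV}
Magnani, V., and Vittone, D.,
\emph{An intrinsic measure for submanifolds in stratified groups},
J. Reine Angew. Math. 619 (2008), 203--232.

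\bibitem{Myllyoja}
Myllyoja, M.,
\emph{Hausdorff dimension of limsup sets of isotropic rectangles in Heisenberg
groups}, arXiv:2111.12610.

\bibitem{NSW}
Nagel, A., Stein, E. M., and Wainger, S.,
\emph{Balls and metrics defined by vector fields I: Basic properties},
Acta Math. 155 (1985), 103--147.

\bibitem{Persson}
Persson, T.,
\emph{A note on random coverings of tori},
Bull. Lond. Math. Soc. 47 (2015), 7--12.

\bibitem{RY}
Roytwarf, N., and Yomdin, Y.,
\emph{Bernstein classes},
Ann. Inst. Fourier (Grenoble) 47 (1997), 825--858.

\bibitem{YC}
Yomdin, Y., and Comte, G.,
\emph{Tame geometry with application in smooth analysis},
Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}
\end{document}
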